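\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\B{{\mathcal{B}}}
\def\P{{\mathcal{P}}}
\def\G{{\mathcal{G}}}

\begin{document}

\title[A short proof of Mori's theorem]{A short proof of Mori's theorem on \\ order isomorphisms of operator intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We reprove Mori's description of the order isomorphisms between self-adjoint parts, positive cones and effect algebras of von Neumann algebras.
Affinity is derived from a parallelogram identity, and automorphisms of effect algebras are built from subspaces of $H\oplus H$.
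The proof uses neither Dye's theorem nor unbounded operators, and it makes no distinction between types.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
An \emph{order isomorphism} between two ordered sets is a bijection $\phi$ such that both $\phi$ and $\phi^{-1}$ preserve the order.
The ordered sets in this paper consist of self-adjoint operators.
For a unital C$^*$-algebra $A$, let $A_{sa}$ be its self-adjoint part and $A_+$ its positive cone, and write $a\leq b$ when $b-a\in A_+$.
The set $E(A):=\{a\in A_{sa}\mid 0\leq a\leq 1\}$ is the \emph{effect algebra} of $A$, and its elements are called \emph{effects}.

The basic examples of order isomorphisms come from \emph{Jordan $^*$-isomorphisms}, the linear bijections that preserve adjoints and the product $ab+ba$.
Among unital linear maps there are no others.

\begin{theorem}[Kadison, {\cite[Corollary 5]{K}}]\label{Kadison}
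For unital C$^*$-algebras $A$ and $B$, every unital linear order isomorphism $A_{sa}\to B_{sa}$ is the restriction of a Jordan $^*$-isomorphism $A\to B$.
\end{theorem}

Moln\'ar \cite{M01} discovered that an order automorphism of $\B(H)_{sa}$ or of $\B(H)_+$ is automatically affine when $\dim H\geq 2$.
The effect algebra of $\B(H)$ does have order automorphisms that are not affine, and \v{S}emrl \cite{S17} determined all of them.
Mori \cite{Mori} extended these results to von Neumann algebras.

To state his theorem, call two positive elements $a, b$ of a von Neumann algebra $M$ \emph{disjoint} if $0$ is the only $x\in M_+$ with $x\leq a$ and $x\leq b$.
As in \cite[Section 1]{Mori}, an element of $M_+$ is \emph{locally measurably invertible} if it is disjoint from no nonzero element of $M_+$.

\begin{theorem}[Mori, {\cite[Theorem 1.4]{Mori}}]\label{main}
Let $M$ and $N$ be von Neumann algebras, where $M$ has no direct summand of type I$_1$.
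\begin{enumerate}[$(1)$]
\item Every order isomorphism $M_{sa}\to N_{sa}$ has the form $a\mapsto xJ(a)x^*+b$, where $J\colon M\to N$ is a Jordan $^*$-isomorphism, $x\in N$ is invertible and $b\in N_{sa}$.
\item Every order isomorphism $M_+\to N_+$ has the form $a\mapsto xJ(a)x^*$, with $J$ and $x$ as in $(1)$.
\item Every order isomorphism $E(M)\to E(N)$ that sends $1/2$ to $1/2$ is the restriction of a Jordan $^*$-isomorphism $M\to N$.
\item If $\phi\colon E(M)\to E(N)$ is any order isomorphism, then $M$ and $N$ are Jordan $^*$-isomorphic, and $\phi(1/2)$ and $1-\phi(1/2)$ are locally measurably invertible.
\item If $M$ and $N$ are Jordan $^*$-isomorphic, $b\in E(N)$, and $b$ and $1-b$ are locally measurably invertible, then some order isomorphism $E(M)\to E(N)$ sends $1/2$ to $b$.
\end{enumerate}
\end{theorem}

The proof of $(3)$ in \cite{Mori} uses Halmos's two projection theorem and Dye's theorem on orthoisomorphisms \cite{D}, together with a long separate argument for type I$_2$, where Dye's theorem fails.
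The other parts are obtained by computing with locally measurable operators.
This requires \cite[Lemma 2.2]{Mori}, which shows through the type decomposition that the above notion agrees with invertibility among such operators.
El Khatiri \cite{EK} recently extended $(1)$--$(3)$ to AW$^*$-algebras, again by means of Dye's theorem and a separate treatment of type I$_2$.
Other approaches are available for $\B(H)$ \cite{Dr, LGI, MS, S26} and for atomic JBW-algebras \cite{IR, RW}, but these settings have an abundance of minimal projections.

The purpose of this paper is to prove all of Theorem \ref{main} by two elementary arguments.
The first concerns support projections.
We show that the support of $\phi(b)-\phi(a)$, for $a\leq b$, depends only on the support of $b-a$; for effect algebras this holds after the substitution $a\mapsto a^{-1}$.
It follows at once that
\begin{equation}\label{para}
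\phi(a+u+v)-\phi(a+u)-\phi(a+v)+\phi(a)=0
\end{equation}
whenever $u, v\geq 0$ and the supports of $u$ and $v$ have zero meet.
In the absence of a commutative summand there are enough such pairs to force affinity.
The second argument produces the automorphisms needed for $(4)$ and $(5)$ directly from the definition of local measurable invertibility.
We write an effect as a corner of the projection onto a subspace of $H\oplus H$, and move the subspace by a bounded diagonal operator.

The first argument is modelled on work of Noll and Sch\"affer \cite{NS}, developed further by Lemmens, van Gaans and van Imhoff \cite[Section 3]{LGI}.
These authors prove \eqref{para} for $u$ and $v$ on distinct extreme rays of a cone, and deduce affinity when each extreme ray lies in the span of the others.
The cone $M_+$ may have no extreme rays, and our contribution is to run this scheme with the faces $pM_+p$ instead.
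The passage between effect algebras and cones by inversion is familiar from \cite{S17, Dr, Mori}.
Apart from basic von Neumann algebra theory, we use only Theorem \ref{Kadison} (see also Remark \ref{remK}) and Douglas's factorization lemma.
The equivalence in \cite[Lemma 2.2]{Mori} is not part of Theorem \ref{main}, and we neither use nor reprove it.

Section \ref{pre} collects three lemmas on projections, and Section \ref{criterion} proves the criterion for affinity.
Parts $(3)$--$(5)$ of Theorem \ref{main} are proved in Section \ref{effect}, and parts $(1)$ and $(2)$ in Section \ref{interval}.
Section \ref{problem} raises two questions about the method.

\section{Preliminaries}\label{pre}
Throughout, $M$ and $N$ are von Neumann algebras. Our notation is as follows.
\begin{itemize}
\item $\P(M)$ is the projection lattice of $M$, and $p^{\perp}:=1-p$.
\item $p\prec q$ means that $ww^*=p$ and $w^*w\leq q$ for some $w\in M$.
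\item $s(a)$ is the support of $a\in M_{sa}$, the projection onto the closure of its range.
\item $a<b$ means that $b-a$ is positive and invertible. The intervals $M_{[a,b]}$, $M_{(a,b)}$, $M_{[a,\infty)}$ and $M_{(a,\infty)}$ in $M_{sa}$ are defined by $\leq$ and $<$ in the usual way.
\end{itemize}
The sets $M_{sa}$, $M_{[a,\infty)}$ and $M_{(a,\infty)}$ will be called \emph{upper intervals}.
We recall that inversion reverses the order of positive invertible operators.
We also recall Douglas's lemma \cite{Do}: if $x, y$ are bounded operators between Hilbert spaces and $xx^*\leq yy^*$, then $x=yk$ for some contraction $k$.

The first lemma is essentially \cite[Corollary 3.2]{Mori}, and its proof is a shortened form of the one given there.

\begin{lemma}\label{proj}
An order isomorphism $\phi\colon E(M)\to E(N)$ maps $\P(M)$ onto $\P(N)$, and $s(\phi(a))=\phi(s(a))$ for all $a\in E(M)$.
\end{lemma}
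\begin{proof}
Disjointness of effects is preserved by $\phi$, and $s(a)$ is the least projection above $a$.
It is therefore enough to show that an effect is a projection if and only if, for some effect $b$, it is maximal among the effects disjoint from $b$.

A projection $p$ is disjoint from $p^{\perp}$.
If $p\leq a\leq 1$, then $a-p$ lies below both $a$ and $p^{\perp}$, so $a$ is disjoint from $p^{\perp}$ only when $a=p$.
Conversely, let $a$ be maximal among the effects disjoint from $b$.
The effect $a':=2a-a^2$ satisfies $a\leq a'\leq 2a$.
If $x\geq0$ lies below $a'$ and $b$, then $x/2$ lies below $a$ and $b$, so $x=0$.
By maximality $a'=a$, that is, $a^2=a$.
\end{proof}

Next comes the well-known formula for a shorted operator; see \cite{AT}.

\begin{lemma}\label{short}
Let $a\in E(M)$ be invertible and $p\in\P(M)$.
Then $a$ and $p$ have an infimum $a\wedge p$ in $E(M)$, namely the inverse of $pa^{-1}p$ in $pMp$.
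\end{lemma}
\begin{proof}
Put $c:=pa^{-1}p$. Then $c\geq p$, so $c$ has an inverse $c^{-1}\leq p$ in $pMp$.
Every effect below $p$ belongs to $pMp$, and for positive $y\in pMp$ we have
\[
y\leq a\iff \lVert y^{1/2}a^{-1}y^{1/2}\rVert\leq 1\iff \lVert y^{1/2}cy^{1/2}\rVert\leq 1\iff y\leq c^{-1}. \qedhere
\]
\end{proof}

The hypothesis on $M$ enters only through the following standard fact, which is also used in \cite{Mori}.

\begin{lemma}\label{three}
If $M$ has no direct summand of type I$_1$, then $1=e_1+e_2+e_3$ for some projections with $e_i\prec e_i^{\perp}$, $i=1,2,3$.
\end{lemma}
\begin{proof}
Take a maximal family of nonzero partial isometries whose initial and final projections are all mutually orthogonal.
Let $e_1$ and $e_2$ be the sums of the initial and of the final projections. They are orthogonal and equivalent.
Put $e_3:=1-e_1-e_2$.
By maximality and the polar decomposition, $qM(e_3-q)=0$ for every projection $q\leq e_3$, so $e_3$ is abelian.
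Hence $e_3$ dominates no nonzero central projection, which means that $e_3^{\perp}$ has central support $1$.
An abelian projection is subequivalent to every projection of central support $1$ \cite[Section 6.4]{KR}, so $e_3\prec e_3^{\perp}$.
\end{proof}

\section{A criterion for affinity}\label{criterion}
Let $K\subset M_{sa}$.
We say that an order preserving map $\phi\colon K\to N_{sa}$ \emph{preserves directions} if there is an order isomorphism $\pi\colon\P(M)\to\P(N)$ such that
\[
s(\phi(b)-\phi(a))=\pi(s(b-a))\quad\text{for all } a, b\in K \text{ with } a\leq b.
\]

\begin{proposition}\label{affine}
Suppose that $M$ has no direct summand of type I$_1$, and let $U\subset M_{sa}$ be convex and norm open.
Then every order preserving map $\phi\colon U\to N_{sa}$ that preserves directions is affine.
\end{proposition}
\begin{proof}
Let $D_a(u,v)$ denote the left-hand side of \eqref{para}. It is defined for $a,u,v\in M_{sa}$ whenever its four arguments lie in $U$.
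For $v\in M_{sa}$, put
\[
V(v):=\{u\in M_{sa}\mid D_a(\lambda u,\mu v)=0 \text{ whenever } \lambda,\mu\geq 0 \text{ and it is defined}\}.
\]
Note the symmetry $u\in V(v)\iff v\in V(u)$.
We show that $V(v)=M_{sa}$ for all $v$.

\smallskip
\emph{Step 1. If $u,v\in M_+$ and $s(u)\wedge s(v)=0$, then $u\in V(v)$.}
Both brackets in
\[
D_a(u,v)=[\phi(a+v+u)-\phi(a+v)]-[\phi(a+u)-\phi(a)]
\]
have support $\pi(s(u))$.
Thus $s(D_a(u,v))\leq\pi(s(u))$, and likewise $s(D_a(u,v))\leq\pi(s(v))$.
Since $\pi(s(u))\wedge\pi(s(v))=\pi(0)=0$, we get $D_a(u,v)=0$.
The same applies to $\lambda u$ and $\mu v$.

\smallskip
\emph{Step 2. Each $V(v)$ is a real linear subspace.}
For $\mu\geq0$, define $f_\mu(a):=\phi(a+\mu v)-\phi(a)$ on the open convex set $W_\mu:=U\cap(U-\mu v)$.
Then $u\in V(v)$ means that each $f_\mu$ takes equal values at any two points of $W_\mu$ that differ by a real multiple of $u$.
Let $u,u'\in V(v)$, and let $a,b\in W_\mu$ satisfy $b-a=\lambda u+\lambda'u'$ with $\lambda,\lambda'\in\mathbb{R}$.
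Walk from $a$ to $b$ in $2n$ steps, alternately equal to $\lambda u/n$ and $\lambda'u'/n$.
The walk stays within distance $\lVert\lambda u\rVert/n$ of the compact segment joining $a$ and $b$, so it stays in $W_\mu$ for large $n$.
No step changes the value of $f_\mu$, and hence $f_\mu(a)=f_\mu(b)$.

\smallskip
\emph{Step 3. If $e\in\P(M)$, $e\prec e^{\perp}$ and $g\in M$ is invertible, then $V(geg^*)=M_{sa}$.}
Represent $M$ on a Hilbert space $H$.
The range of $s(gug^*)$ is $g\,s(u)H$ for $u\in M_+$.
So, by Steps 1 and 2,
\[
V:=\{u\in M_{sa}\mid gug^*\in V(geg^*)\}
\]
is a subspace that contains every $u\in M_+$ with $s(u)\wedge e=0$.
In particular, $V\supset e^{\perp}M_{sa}e^{\perp}$.
For $z\in eMe^{\perp}$, the operators $h_\pm:=e^{\perp}\pm z$ are idempotents with $h_\pm e=0$.
Their ranges are therefore closed and meet $eH$ only in $0$, so
\[
h_\pm h_\pm^*=e^{\perp}\pm(z+z^*)+zz^*\in V.
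\]
Subtracting and adding, we find $z+z^*\in V$ and $zz^*\in V$.
Finally, choose $w\in M$ with $ww^*=e$ and $w^*w\leq e^{\perp}$.
Every positive $y\in eMe$ equals $zz^*$ for $z:=y^{1/2}w\in eMe^{\perp}$.
Thus $V$ contains all the blocks of $M_{sa}$ relative to $e$, and $V=M_{sa}$.

\smallskip
\emph{Step 4. Conclusion.}
Let $v\in M_{sa}$ and $c>0$, and take $e_1,e_2,e_3$ from Lemma \ref{three}.
By Step 3 and symmetry, $c^{1/2}e_ic^{1/2}\in V(v)$ for each $i$.
Their sum is $c$, and the positive invertible elements span $M_{sa}$, so $V(v)=M_{sa}$.
In particular $D_a(v,v)=0$ whenever it is defined, which says that $\phi$ preserves midpoints.

Since $\phi$ preserves the order and small closed balls in $U$ are order intervals, $\phi$ is locally bounded.
For $a,b\in U$, the function
\[
\gamma(t):=\phi((1-t)a+tb)-(1-t)\phi(a)-t\phi(b),\quad t\in[0,1],
\]
is thus bounded, preserves midpoints, and vanishes at $0$ and $1$.
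Hence $2\gamma(t)$ equals $\gamma(2t)$ or $\gamma(2t-1)$ for each $t$.
This gives $2\sup\lVert \gamma\rVert\leq\sup\lVert \gamma\rVert$, so $\gamma=0$.
\end{proof}

\begin{corollary}\label{form}
Suppose that $M$ has no direct summand of type I$_1$.
Let $\phi\colon K\to L$ be an order isomorphism between upper intervals of $M$ and $N$ that preserves directions.
Then there are a Jordan $^*$-isomorphism $J\colon M\to N$, a positive invertible $x\in N$ and $b\in N_{sa}$ such that $\phi(a)=xJ(a)x+b$ for all $a\in K$.
\end{corollary}
\begin{proof}
By Proposition \ref{affine}, $\phi(a)=\Lambda(a)+b$ on the interior of $K$, for some real linear map $\Lambda\colon M_{sa}\to N_{sa}$ and some $b\in N_{sa}$. Clearly $\Lambda(1)\geq0$.
Let $a\in K$ be arbitrary, and put $c:=\Lambda(a)+b$.
The points $a+1/n$ are interior, so $\phi(a)\leq\phi(a+1/n)=c+\Lambda(1)/n$.
Hence $\phi(a)\leq c$, and $c\in L$.
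Since $\phi^{-1}(c)\leq a+1/n$ for all $n$, also $c\leq\phi(a)$.
So the formula holds on all of $K$.

As $\phi$ maps $a+M_+$ bijectively onto $\phi(a)+N_+$, the map $\Lambda$ sends $M_+$ bijectively onto $N_+$, and is a linear order isomorphism.
If $\Lambda^{-1}(1)\leq k$ with $k\in\mathbb{N}$, then $1\leq k\Lambda(1)$, so $x:=\Lambda(1)^{1/2}$ is invertible.
Now apply Theorem \ref{Kadison} to $x^{-1}\Lambda(\cdot)x^{-1}$.
\end{proof}

\begin{remark}\label{remK}
For von Neumann algebras, Theorem \ref{Kadison} itself follows from Lemma \ref{proj}.
A unital linear order isomorphism is isometric and preserves projections.
It also preserves their orthogonality, which is the relation $p+q\leq 1$.
So it preserves the squares of self-adjoint elements with finite spectrum, and by continuity those of all self-adjoint elements.
Its complex linear extension is then a Jordan $^*$-isomorphism.
\end{remark}

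\section{Order isomorphisms between effect algebras}\label{effect}
We begin with part $(3)$ of Theorem \ref{main}.

\begin{theorem}\label{Jordan}
Suppose that $M$ has no direct summand of type I$_1$.
Then every order isomorphism $\phi\colon E(M)\to E(N)$ with $\phi(1/2)=1/2$ is the restriction of a Jordan $^*$-isomorphism.
\end{theorem}
\begin{proof}
Define an order preserving map by
\[
\Phi(X):=\phi(X^{-1})^{-1},\qquad X\in K:=\{X\in M_{[1,\infty)}\mid \phi(X^{-1})\text{ is invertible}\}.
\]
Let $X\leq Y$ in $K$ and $p\in\P(M)$.
By Lemma \ref{proj}, and by Lemma \ref{short} applied in $M$ and in $N$,
\[
\begin{split}
s(Y-X)\leq p^{\perp}&\iff pXp=pYp\\
&\iff X^{-1}\wedge p=Y^{-1}\wedge p\\
&\iff \Phi(X)^{-1}\wedge\phi(p)=\Phi(Y)^{-1}\wedge\phi(p)\\
&\iff s(\Phi(Y)-\Phi(X))\leq\phi(p)^{\perp}.
\end{split}
\]
Hence $\Phi$ preserves directions, with $\pi(p^{\perp}):=\phi(p)^{\perp}$.

Since $\phi$ fixes $1/2$ and $1$, the map $\Phi$ restricts to an order isomorphism of $M_{[1,2]}$ onto $N_{[1,2]}$.
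By Proposition \ref{affine} it is affine on $M_{(1,2)}$.
So $t\mapsto\Phi(t)$ is an increasing affine function of the scalar $t\in(1,2)$, with infimum $\Phi(1)=1$ and supremum $\Phi(2)=2$.
It follows that $\Phi(t)=t$, that is, $\phi(\lambda)=\lambda$ for all scalars $\lambda\in[1/2,1]$.
The same conclusion for the order isomorphism $a\mapsto1-\phi(1-a)$ gives $\phi(\lambda)=\lambda$ for $\lambda\in[0,1/2]$.

An effect is invertible exactly when it dominates a scalar $\lambda>0$, so $\phi$ preserves invertibility in both directions.
Thus $\Phi$ is an order isomorphism of $K=M_{[1,\infty)}$ onto $N_{[1,\infty)}$, and Corollary \ref{form} gives $\Phi(X)=xJ(X)x+b$.
From $\Phi(1)=1$ and $\Phi(2)=2$ we get $x=1$ and $b=0$.
Since $J$ preserves inverses of positive invertible elements, $\phi=J$ on the invertible effects.
An arbitrary effect $a$ is the infimum of the invertible effects $a+(1-a)/n$, and both $\phi$ and $J|_{E(M)}$ preserve infima.
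\end{proof}

We now construct order automorphisms of $E(N)$.
Represent $N$ on a Hilbert space $H$, with commutant $N'$.
Local measurable invertibility is used only through the next lemma.
Its conclusion is a familiar property of the domains of measurable operators \cite{Se}.

\begin{lemma}\label{dense}
Let $t\in N_+$, and suppose that $t^2$ is locally measurably invertible.
Then $\mathcal{D}:=\{\eta\in H\mid y\eta\in tH\}$ is dense in $H$ for every $y\in N$.
In particular, $tH$ is dense in $H$.
\end{lemma}
\begin{proof}
The subspace $\mathcal{D}$ is invariant under $N'$, so the projection $p$ onto $\mathcal{D}^{\perp}$ belongs to $N$.
Suppose that $yp\neq0$.
Then some nonzero $z\in N_+$ lies below both $t^2$ and $ypy^*$, and Douglas's lemma gives $z^{1/2}H\subset tH\cap ypH$.
So $y\eta\in tH$ for some nonzero $\eta\in pH$, which contradicts $pH\perp\mathcal{D}$.
Therefore $yp=0$.
But then $pH\subset\mathcal{D}$, and $p=0$.
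\end{proof}

Let $\G$ be the set of linear subspaces of $H\oplus H$, closed or not, that are invariant under $c\oplus c$ for every $c\in N'$.
For $G\in\G$, the projection $P_G$ onto the closure of $G$ is a $2\times2$ matrix over $N$.
Denote its upper left entry by $\kappa(G)\in E(N)$, and note that $\kappa(G^{\perp})=1-\kappa(G)$.
Every effect arises in this way. Indeed, for $a\in E(N)$, the subspace
\[
G_a:=\{(a^{1/2}\eta,\,(1-a)^{1/2}\eta)\mid\eta\in H\}\in\G
\]
is the range of an isometry, so it is closed and $\kappa(G_a)=a$.

\begin{lemma}\label{order}
For $G,G'\in\G$, consider the following condition.
\begin{itemize}
\item[$(*)$] For each $(\alpha,\beta)\in G$ there is $\beta'\in H$ with $(\alpha,\beta')\in G'$ and $\lVert\beta'\rVert\leq\lVert\beta\rVert$.
\end{itemize}
Then $(*)$ implies $\kappa(G)\leq\kappa(G')$, and the converse holds if $G'$ is closed.
\end{lemma}
\begin{proof}
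The first assertion follows from
\[
\langle(1-\kappa(G))\xi,\xi\rangle=\operatorname{dist}((\xi,0),G)^2=\inf_{(\alpha,\beta)\in G}\left(\lVert\xi-\alpha\rVert^2+\lVert\beta\rVert^2\right),\quad\xi\in H.
\]
For the converse, let $Q\colon H\oplus H\to H$ be the first coordinate map.
The inequality $\kappa(G)\leq\kappa(G')$ reads $QP_GQ^*\leq QP_{G'}Q^*$, so Douglas's lemma gives a contraction $k$ with $QP_G=QP_{G'}k$.
If $\zeta\in G$, then $P_{G'}k\zeta\in G'$ has the same first coordinate as $\zeta$, and norm at most $\lVert\zeta\rVert$.
\end{proof}

\begin{proposition}\label{theta}
Let $t\in N_+$, and suppose that $t^2$ is locally measurably invertible.
Then there is an order automorphism $\theta_t$ of $E(N)$ such that
\[
\theta_t(\kappa(G))=\kappa((t\oplus1)G)\quad\text{for every closed } G\in\G.
\]
\end{proposition}
\begin{proof}
Put $T:=t\oplus1$.
Condition $(*)$ passes from the pair $(G,G')$ to the pair $(TG,TG')$.
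By Lemma \ref{order}, $\kappa(G)\leq\kappa(G')$ therefore implies $\kappa(TG)\leq\kappa(TG')$ for closed $G,G'\in\G$.
So $\theta_t$ is well defined and preserves the order.
It remains to prove that the order reversing map $\sigma(a):=1-\theta_t(a)$ is an involution, for then $\theta_t=1-\sigma$ is an order automorphism.

Let $a\in E(N)$ and $G:=G_{1-a}$, so that $a=\kappa(G^{\perp})$.
Since $T$ is self-adjoint, the orthogonal complement of $T(G^{\perp})$ is the closed subspace $F:=\{\zeta\mid T\zeta\in G\}$.
Hence $\sigma(a)=\kappa(F)$, and $\theta_t(\sigma(a))=\kappa(TF)$.
Now
\[
TF=G\cap(tH\oplus H)=\{((1-a)^{1/2}\eta,\,a^{1/2}\eta)\mid (1-a)^{1/2}\eta\in tH\},
\]
which is dense in $G$ by Lemma \ref{dense}.
Thus $\theta_t(\sigma(a))=\kappa(G)=1-a$, that is, $\sigma(\sigma(a))=a$.
\end{proof}

\begin{remark}
When $t$ is invertible in $N$, one computes $\theta_t(a)=t(a(t^2-1)+1)^{-1}at$.
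For $\B(H)$, this is the formula of Mori and \v{S}emrl \cite[Theorem 7.3]{MS}.
The subspaces allow us to dispense with the inverse.
\end{remark}

The next theorem contains parts $(4)$ and $(5)$ of Theorem \ref{main}; for $(5)$, compose $\psi_b$ with a Jordan $^*$-isomorphism $M\to N$.

\begin{theorem}\label{general}
\leavevmode
\begin{enumerate}[$(1)$]
\item Let $b\in E(N)$, and suppose that $b$ and $1-b$ are locally measurably invertible.
Put $t:=b^{1/2}$ and $r:=(1-b)^{1/2}$.
Then the order automorphism $\psi_b:=\theta_r^{-1}\circ\theta_t$ of $E(N)$ sends $1/2$ to $b$.
\item Let $\phi\colon E(M)\to E(N)$ be an order isomorphism and $b:=\phi(1/2)$.
Then $b$ and $1-b$ are locally measurably invertible.
If $M$ has no direct summand of type I$_1$, then $\phi=\psi_b\circ J$ on $E(M)$ for a Jordan $^*$-isomorphism $J\colon M\to N$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)$ We have
\[
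(r\oplus1)G_b=\{(tr\eta,r\eta)\mid\eta\in H\},\qquad (t\oplus1)G_{1/2}=\{(t\eta,\eta)\mid\eta\in H\}.
\]
By Lemma \ref{dense}, $rH$ is dense in $H$, so the first subspace is dense in the second.
Hence $\theta_r(b)=\theta_t(1/2)$.

$(2)$ If $a\in E(M)$ is nonzero, then $a/2$ is a nonzero lower bound of $a$ and $1/2$.
So $1/2$ is disjoint from no nonzero effect, and the same is true of $b$.
Since every nonzero element of $N_+$ dominates a nonzero effect, $b$ is locally measurably invertible.
For $1-b$, use the order isomorphism $a\mapsto1-\phi(1-a)$.
Finally, $\psi_b^{-1}\circ\phi$ sends $1/2$ to $1/2$, so Theorem \ref{Jordan} applies to it.
\end{proof}

\section{Order isomorphisms between operator intervals}\label{interval}
On upper intervals no substitution is needed, because the unboundedness of the domain forces directions to be preserved.
This section does not depend on Section \ref{effect}.

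\begin{proposition}\label{directions}
Every order isomorphism $\phi\colon K\to L$ between upper intervals of $M$ and $N$ preserves directions.
\end{proposition}
\begin{proof}
For $a\in K$, define an order isomorphism $\phi_a\colon M_+\to N_+$ by $\phi_a(u):=\phi(a+u)-\phi(a)$.
We claim that
\begin{equation}\label{supp}
s(u)\leq s(v)\iff s(\phi_a(u))\leq s(\phi_a(v)),\qquad u,v\in M_+.
\end{equation}
Put $c:=u+v+1+\phi_a^{-1}(1)$ and $d:=\phi_a(c)$.
Then $c\geq 1$ and $d\geq 1$, and
\[
y\mapsto d^{-1/2}\phi_a(c^{1/2}yc^{1/2})d^{-1/2}
\]
is an order isomorphism $E(M)\to E(N)$.
By Lemma \ref{proj}, it preserves inclusion of supports in both directions.
So does $y\mapsto gyg^*$ for any invertible $g$.
Since $u,v\leq c$, this proves \eqref{supp}.
Consequently, $\pi_a(s(u)):=s(\phi_a(u))$ defines an order isomorphism $\pi_a\colon\P(M)\to\P(N)$.

It remains to show that $\pi_a$ does not depend on $a$.
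Any two elements of $K$ have a common upper bound in $K$, so it suffices to compare $\pi_a$ and $\pi_b$ for $a\leq b$.
Let $p\in\P(M)$, $q:=\pi_a(p)$ and $r:=\pi_b(p)$.
For $n\geq1$, the element $u_n:=\phi_a^{-1}(nq)$ has support $p$, so $\phi_b(u_n)$ has support $r$.
Compressing the inequality
\[
\phi(a)+nq=\phi(a+u_n)\leq\phi(b+u_n)=\phi(b)+\phi_b(u_n)
\]
by $r^{\perp}$, we obtain $n\,r^{\perp}qr^{\perp}\leq r^{\perp}(\phi(b)-\phi(a))r^{\perp}$ for all $n$.
Hence $q\leq r$, that is, $\pi_a(p)\leq\pi_b(p)$.
The same argument for $\phi^{-1}$ at the points $\phi(a)\leq\phi(b)$ gives $\pi_a^{-1}(r)\leq\pi_b^{-1}(r)=p$, that is, $r\leq q$.
Therefore $\pi_a=\pi_b$.
\end{proof}

Proposition \ref{directions} and Corollary \ref{form} together give the following.

\begin{theorem}\label{rest}
Suppose that $M$ has no direct summand of type I$_1$.
Then every order isomorphism between upper intervals of $M$ and $N$ has the form $a\mapsto xJ(a)x+b$, where $J\colon M\to N$ is a Jordan $^*$-isomorphism, $x\in N$ is positive and invertible, and $b\in N_{sa}$.
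\end{theorem}

Part $(1)$ of Theorem \ref{main} is a special case.
So is part $(2)$, because an order isomorphism $M_+\to N_+$ sends $0$ to $0$, which forces $b=0$.
This completes the proof of Theorem \ref{main}.

The remaining cases of \cite[Theorem 4.3]{Mori} also follow.
A map as in Theorem \ref{rest} carries $M_{(0,\infty)}$ onto $N_{(b,\infty)}$.
Hence $b=0$ if the image is $N_{(0,\infty)}$, and the image is never $N_{sa}$ for $N\neq0$.
The negative cones are reduced to the positive ones by passing to $a\mapsto-\phi(-a)$.

\section{Problems}\label{problem}
Steps 1 and 2 of Proposition \ref{affine} make no use of the associative product, whereas Step 3 and Proposition \ref{theta} do.
In view of the results of \cite{IR, RW} in the atomic case, it is natural to ask the following.

\begin{problem}
Can the present proof be adapted to arbitrary JBW-algebras without associative direct summands?
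\end{problem}

Order isomorphisms of noncommutative $L^p$-spaces are proposed for study in \cite[Section 5]{Mori}.
Positive elements of these spaces have supports in $\P(M)$, so preservation of directions makes sense.
In infinite dimensions and for $p<\infty$, however, there is no order unit, and our arguments use one.

\begin{problem}
Does every order isomorphism between the positive cones of two noncommutative $L^p$-spaces preserve directions?
\end{problem}

\end{document}
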